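\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\epsilon}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qk}{\mathbf{k}}

\title{Closed 6R Linkages with Maximal Genus: \\ A Proof by One Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Heged\"us, Li, Schicho, and Schr\"ocker proved that a configuration curve of a closed 6R linkage has genus at most five, and they classified the linkages of genus four or five. We give a simpler proof of both results, without bond theory or computer algebra. It rests on a $4\times4$ determinant in two opposite joint variables, whose Newton polygon lies in a square with five interior lattice points.
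\end{abstract}

\section*{Introduction}

Six rigid bodies hinged together in a ring form a closed 6R linkage. The six hinge angles are subject to six closure conditions, so such a ring is rigid as a rule. There are exceptions, and typically their positions form an algebraic curve, the configuration curve. For rings of four or five bodies, all exceptions are known (see \cite{HSS}). For six bodies, there is no complete list.

Heged\"us, Li, Schicho, and Schr\"ocker \cite{HLSS} proved that the genus of the configuration curve is at most 5. They also showed that the linkages of genus 4 or 5 without parallel adjacent axes lie in four families: those of Hooke and of Dietmaier \cite{Dietmaier}, and two new ones. Their proof is the only one we know of. It uses the connection numbers and the degree formula of bond theory \cite{HSS}, the classification of 5R linkages, and the factorization of rational motions. The two new families come from a symbolic elimination followed by a Gr\"obner basis computation.

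In this paper we derive these results directly from the closure equation. If two opposite joints are fixed, the linkage splits into two 2R chains, each of which spans a 3-space in $\P^7$. The two spaces meet when a certain determinant vanishes. In Section~\ref{sec:det}, a rank count confines the Newton polygon of this determinant to a square with five interior lattice points. This observation replaces bond theory, and it leads to the genus bound in Section~\ref{sec:bd}. In Section~\ref{sec:quad}, a $2\times2$ eigenvalue problem replaces the elimination. In Section~\ref{sec:max}, we obtain the four families and verify by hand that each is irreducible and has genus 5 generically.

Several ingredients come from earlier work. Intersecting the 3-spaces of 2R chains is the idea behind the inverse kinematics algorithm of Husty, Pfurner, and Schr\"ocker \cite{HPS}. Writing dual quaternions as matrices is classical; see \cite{Nawratil}, and \cite{Lee} for a recent use with 6R chains. From \cite{HLSS} we take the notion of quad polynomials, the count of 24 points against 16 that proves mobility, and the plan of specializing to an orthogonal linkage. Lemma~\ref{lem:opp} is a condensed form of their treatment of the same cases. The polar line and the invariant $(f_1+f_2)/2$ that we use for Dietmaier's family are studied in \cite{MLSS}.

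\section{Preliminary Definitions and Facts}

In this section we write the closure equation in matrices, sort the joints into three types, and collect the facts on curves that we need.

Let $\D:=\C[\eps]/(\eps^2)$. The \emph{slope} of a unit of $\D$ is $\lambda(p+\eps p'):=p'/p$. Slopes add under multiplication, and two units differ by a complex factor exactly when their slopes agree. The complexified dual quaternions form the algebra $\M$ of $2\times2$ matrices over $\D$, with
\[ \qi=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \qk=\begin{pmatrix}\ci&0\\0&-\ci\end{pmatrix}. \]
The conjugate of $x$ is its adjugate $x^*$, and the norm is the determinant. The coefficient of $\eps$ in $\det x$ is the \emph{Study form}, a nondegenerate quadratic form on $\M\cong\C^8$. Spans and dimensions are taken over $\C$, and $x\equiv y$ means that $x$ and $y$ differ by a factor in $\C^*$.

A closed 6R linkage has oriented axes $h_k$, indexed modulo 6, where adjacent axes are distinct lines. Its Denavit--Hartenberg parameters are real numbers: the angle $\phi_k\in[0,\pi]$ and the signed distance $d_k$ from $h_k$ to $h_{k+1}$, and the offset $s_k$ between the two common normals on $h_k$. For parallel axes, any common normal may be chosen. We set
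\[ C_k:=\cos\frac{\phi_k+\eps d_k}2,\qquad S_k:=\sin\frac{\phi_k+\eps d_k}2,\qquad \zeta_k:=1+\frac{\eps\,\ci s_k}2, \]
\[ G_k:=\begin{pmatrix}C_k&S_k\\-S_k&C_k\end{pmatrix},\qquad Z_k:=\begin{pmatrix}\zeta_k&0\\0&z_k/\zeta_k\end{pmatrix}, \]
where $z_k=e^{-\ci\theta_k}$ encodes the joint angle $\theta_k$. Note that $C_k,S_k\ne0$. For $z_k=\infty$, we read $Z_k$ as $\operatorname{diag}(0,1/\zeta_k)$. The closure equation is
\begin{equation}\label{eq:cl}
 Z_1G_1Z_2G_2\cdots Z_6G_6\equiv1 .
\end{equation}
Its solutions in $(\C^*)^6$ form the \emph{configuration set}. As in the intersection arguments of \cite{HLSS}, mobility refers to the dimension of this complex variety. A \emph{configuration curve} is any one-dimensional irreducible component $K$, and $g(K)$ is its geometric genus. Other components are allowed.

Let $c_k:=\cos\phi_k$. If $h_k$ and $h_{k+1}$ are not parallel, let $b_k:=d_k/\sin\phi_k$ and $f_k:=b_kc_k$. Then $d_k^2=b_k^2-f_k^2$ and
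\begin{equation}\label{eq:sl}
 \lambda(C_k)=\frac{f_k-b_k}2,\qquad \lambda(S_k)=\frac{f_k+b_k}2,\qquad \lambda(\zeta_k)=\frac{\ci s_k}2 .
\end{equation}
Reversing the orientation of $h_k$ inverts $z_k$ and changes the signs of $z_{k\pm1}$, $b_{k-1}$, $b_k$, $c_{k-1}$, $c_k$, $s_k$. Every statement below may be applied after such reversals and after a cyclic shift of the indices.

We call joint $k$ \emph{concurrent} if $h_{k-1},h_k,h_{k+1}$ are all parallel or pass through one point; the latter means $b_{k-1}=b_k=s_k=0$. It is a \emph{Bennett joint} if $s_k=0$ and $b_{k-1}=\pm b_k\ne0$. Otherwise it is \emph{ordinary}. The type is visible in the matrix $N_k:=G_{k-1}Z_kG_k$. An entry $p+qz_k$ of $N_k$ is called \emph{thin} if $p,q\in\D$ are linearly dependent over $\C$.

\begin{lem}\label{lem:thin}
If joint 2 is ordinary, then $N_2$ has no thin entry. If it is a Bennett joint, then the thin entries are the off-diagonal ones for $b_1=b_2$ and the diagonal ones for $b_1=-b_2$, and they have slope $(f_1+f_2)/2$. If it is concurrent, then all entries are thin, and neither of the two products in $\det N_2$ involves $\eps$.
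\end{lem}

\begin{proof}
With $\zeta=\zeta_2$ and $z=z_2$, we have
\[ N_2=\begin{pmatrix}\zeta C_1C_2-zS_1S_2/\zeta&\zeta C_1S_2+zS_1C_2/\zeta\\ -\zeta S_1C_2-zC_1S_2/\zeta&-\zeta S_1S_2+zC_1C_2/\zeta\end{pmatrix}. \]
Suppose that $h_2$ is parallel to neither neighbor. By \eqref{eq:sl}, the slopes of the two coefficients of an entry have mean $(f_1+f_2)/2$. Their difference is $\ci s_2\pm(b_1+b_2)$ on the diagonal and $\ci s_2\pm(b_1-b_2)$ off it. As the parameters are real, the claims follow.

If $h_2$ is parallel to exactly one neighbor, then in each entry one coefficient is a unit and the other is a nonzero multiple of $\eps$, so no entry is thin. If it is parallel to both, we orient the axes alike. Then $C_j=1$ and $S_j=\eps d_j/2$ for $j=1,2$, and the claims can be read off.
\end{proof}

\begin{thm}\label{thm:cl}
The following statements hold for irreducible complex curves.

(a) The genus of a curve $F=0$ in $(\C^*)^2$ is at most the number of interior lattice points of the Newton polygon of $F$.

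(b) If the function field is generated by two subfields of genera $g_1,g_2$ and indices $n_1,n_2$, then the genus is at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$.

(c) Let a curve span $\P^n$ and be a component of an intersection of quadrics. If $n\le3$, its genus is at most 1. If $n=4$, its genus is at most 5, with equality only if its degree is 8.

(d) If projective curves of genus $g$ degenerate in an algebraic family, then each component of the limit has genus at most $g$.
\end{thm}

\begin{proof}
These are classical. Part (a) is Baker's bound (see \cite{Beelen}), and (b) is the Castelnuovo--Severi inequality \cite[Theorem~3.11.3]{Stichtenoth}. In (c), the degree is at most $2^{n-1}$ by B\'ezout's theorem, and Castelnuovo's bound \cite[III.2]{ACGH} applies. Part (d) follows from semistable reduction \cite[3.C]{HM}.
\end{proof}

\section{The Determinant: Definition and Main Properties}\label{sec:det}

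In this section we study the relation between the opposite variables $z_1$ and $z_4$.

With $M_k:=G_kZ_{k+1}G_{k+1}Z_{k+2}G_{k+2}$, equation \eqref{eq:cl} becomes $Z_1M_1Z_4\equiv M_4^*$. Let $U$ and $V$ be the spans of the values of $M_1$ and of $M_4^*$. The entries of $Z_2G_2Z_3$ are $1,z_3,z_2,z_2z_3$ times nonzero constants in $\D$. Hence $\dim U=4$, and $M_1$ embeds $\P^1\times\P^1$ as a smooth quadric $X\subset\P(U)$. In the same way, $M_4^*$ gives a smooth quadric $X'\subset\P(V)$. We define
\[ A(z_1,z_4):U\to\M/V,\quad x\mapsto Z_1xZ_4,\qquad \Delta(z_1,z_4):=\det A(z_1,z_4), \]
using any fixed bases. The configurations with given $(z_1,z_4)$ correspond bijectively to the points
\begin{equation}\label{eq:fib}
 [x]\in\P(\ker A)\quad\text{with}\quad [x]\in X,\quad [Z_1xZ_4]\in X',\quad \det x\ne0 .
\end{equation}

\begin{lem}\label{lem:newton}
The exponents of $\Delta$ lie in the square $|p-2|+|q-2|\le2$. Each of the vertices $(0,2)$, $(4,2)$ occurs if and only if joints 2 and 6 are ordinary. Each of $(2,0)$, $(2,4)$ occurs if and only if joints 3 and 5 are ordinary.
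\end{lem}

\begin{proof}
We have $A=A_{11}+z_4A_{12}+z_1A_{21}+z_1z_4A_{22}$, where $A_{ij}$ depends only on the entry $x_{ij}\in\D$ and so has rank at most 2. Thus $\det(\sum t_{ij}A_{ij})$ is a quartic form whose monomials $\prod t_{ij}^{n_{ij}}$ satisfy $n_{ij}\le2$. Such a monomial contributes $z_1^pz_4^q$ with $p-q=n_{21}-n_{12}$ and $p+q-4=n_{22}-n_{11}$. This proves the first claim.

The coefficient at $(0,2)$ is therefore $\Delta(0,1)$. It is nonzero if and only if $U$ projects bijectively to the first row and $V$ projects bijectively to the second row. A row of $M_1=N_2Z_3G_3$ spans $\D^2$ if and only if that row of $N_2$ has no thin entry. By Lemma~\ref{lem:thin}, this means that joint 2 is ordinary. The rows of $M_4^*$ correspond to the columns of $M_4=G_4Z_5N_6$, so the condition on $V$ means that joint 6 is ordinary. The other three vertices are treated in the same way.
\end{proof}

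\begin{lem}\label{lem:fib}
Let $g(K)\ge4$. Then the projection of $K$ to $(z_1,z_4)$ is dense in a curve $F=0$, where $F$ is irreducible and has degree at least 2 in one of the variables. In particular, no $z_k$ is constant on $K$. The degree $m$ of the projection and the generic dimension $r$ of $\ker A$ on $F=0$ satisfy $m\le r\le2$.
\end{lem}

\begin{proof}
If the projection were constant, then \eqref{eq:fib} and Theorem~\ref{thm:cl}(c) would give $g(K)\le1$. So a general point of $K$ is an isolated solution of the two quadratic equations in \eqref{eq:fib}, and $r\le3$.

If the Study form is nonzero on $U$, then it cuts out $X$. Since it also vanishes on $X'$, the first equation follows from the second, and $r\le2$. The same holds if it is nonzero on $V$. Otherwise $Z_1UZ_4$ and $V$ are maximal isotropic subspaces. Each meets the maximal isotropic subspace $\eps\M$ in dimension 0 or 2, this being the number of non-unit entries of $G_2$ or $G_5$. So they belong to the same ruling of the Study quadric, and the dimension $r$ of their intersection is even. In all cases $r\le2$, and then \eqref{eq:fib} gives $m\le r$.

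Suppose that $F$ has bidegree at most $(1,1)$. Then its curve is rational, so $m=r=2$. In a parameter $t$ of this curve, the entries of $A$ have degree at most 2 after clearing denominators. Hence the line $\P(\ker A)$ has Pl\"ucker coordinates of degree at most 4. One of the two quadrics, by symmetry $X$, meets this line exactly in the two points of $K$. The discriminant of this intersection is quadratic in the Pl\"ucker coordinates. So $K$ is a double cover of $\P^1$ with at most 8 branch points, and $g(K)\le3$, a contradiction.
\end{proof}

\begin{lem}\label{lem:main}
Let $g(K)\ge4$ and $\Delta\ne0$. Then joints 2, 3, 5, 6 are ordinary and $\Delta\equiv F^m$. The functions $z_1$ and $z_4$ have degree 4 on $K$. The curve $F=0$ has genus at most 5 if $m=1$, and at most 1 if $m=2$.
\end{lem}

\begin{proof}
Since $A$ has corank $r$ modulo $F$, the power $F^r$ divides $\Delta$.

Suppose that joint 2 or 6 is not ordinary. By Lemma~\ref{lem:newton}, $\Delta/z_1$ is a polynomial of bidegree at most $(2,4)$. If $r=1$, then $g(K)\le3$ by Theorem~\ref{thm:cl}(a). If $r=2$, then $F$ has bidegree $(1,2)$ by Lemma~\ref{lem:fib}, so $\Delta\equiv z_1F^2$. The coefficient of $z_4^4$ in $\Delta$ is then $z_1$ times a nonzero square, whereas Lemma~\ref{lem:newton} makes it a constant times $z_1^2$. Both cases are impossible. The same argument applies to joints 3 and 5.

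Hence the Newton polygon of $\Delta$ is the whole square. That of $F$ is a Minkowski summand, so it is a rectangle with edge vectors $(p,p)$ and $(q,-q)$, where $0\le rp,rq\le2$. It has five interior lattice points for $p=q=2$, one for $p=q=1$, and at most two otherwise. If $r=1$, then $m=1$, and Theorem~\ref{thm:cl}(a) forces $p=q=2$. If $r=2$, then Lemma~\ref{lem:fib} forces $p=q=1$; the curve $F=0$ then has genus at most 1, so $m=2$. In both cases $F^m$ has bidegree $(4,4)$, and all claims follow.
\end{proof}

\section{Bounding the Genus}\label{sec:bd}

In this section we prove the genus bound. Parallel axes are allowed. There are two cases, according to whether or not every pair of opposite joints contains an ordinary joint.

\begin{lem}\label{lem:ord}
Let $g(K)\ge4$, and let every pair of opposite joints contain an ordinary joint. Then all joints are ordinary, and $g(K)\le5$.
\end{lem}

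\begin{proof}
Among three ordinary joints, two have the same parity, say 2 and 6. Then $\Delta\ne0$ by Lemma~\ref{lem:newton}, so 3 and 5 are ordinary by Lemma~\ref{lem:main}. Since 1 or 4 is ordinary, the determinant for $(z_2,z_5)$ is nonzero too, and so both 1 and 4 are ordinary.

Now Lemma~\ref{lem:main} applies to all three pairs, and every $z_k$ has degree 4 on $K$. If $m=1$, we are done. If $m=2$, then some $z_k$ lies outside $\C(z_1,z_4)$, and Theorem~\ref{thm:cl}(b) gives $g(K)\le2\cdot1+4\cdot0+1\cdot3=5$.
\end{proof}

For the other case, let $L$ and $L'$ be the spans of the values of $x:=Z_1N_2Z_3$ and $y:=Z_4N_5Z_6$. The closure equation reads $x\equiv(G_3yG_6)^*$, so it places $x$ in
\[ W:=L\cap(G_3L'G_6)^* . \]

\begin{lem}\label{lem:opp}
Let $g(K)\ge4$, and let neither of the joints 2 and 5 be ordinary. Then $g(K)\le5$. Moreover, either both are concurrent, or both are Bennett joints and $\dim W=5$.
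\end{lem}

\begin{proof}
Each thin entry of $N_2$ is a constant in $\D$ times a nonzero complex polynomial $l_j(z_2)$ of degree at most 1. By Lemma~\ref{lem:fib}, we may discard the zeros of these polynomials and of their analogues for joint 5.

If joint 2 is concurrent, then $x$ has coordinates $(x_0,\dots,x_3)=(l_0,z_3l_1,z_1l_2,z_1z_3l_3)$ in $L$, and the Study form vanishes on $L$ by Lemma~\ref{lem:thin}. The map $(z_1,z_2,z_3)\mapsto([x],z_2)$ is an open embedding into the hypersurface
\begin{equation}\label{eq:conc}
 x_0x_3\,l_1(z_2)l_2(z_2)=x_1x_2\,l_0(z_2)l_3(z_2)
\end{equation}
of $\P(L)\times\P^1$. The products $l_1l_2$ and $l_0l_3$ are not proportional, because one of them has a nonzero constant term and $\det N_2=z_2$ lies in their span. So \eqref{eq:conc} is a nontrivial equation of degree at most 2 for $z_2$.

If joint 2 is a Bennett joint, we orient $h_1$ so that $b_1=b_2$. Then $x$ has coordinates $(x_0,\dots,x_5)=(1,z_2,z_3l_1,z_1l_2,z_1z_3,z_1z_2z_3)$ in $L$. The map $(z_1,z_2,z_3)\mapsto[x]$ is an open embedding into the variety
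\[ x_0x_5=x_1x_4,\qquad x_2x_3=l_1(x_0,x_1)\,l_2(x_4,x_5), \]
with $l_1,l_2$ homogenized. These two equations span the linear relations among $x_0x_4$, $x_0x_5$, $x_1x_4$, $x_1x_5$, $x_2x_3$. The Study form is such a relation, and it is nonzero on $L$ because $\dim L>4$. So the variety is cut out by the Study form and one further quadric.

We describe joint 5 in the same way and restrict all equations to $W$. Then $K$ is birational to a component of their solution set, and $[x]$ is not constant on $K$ because $z_2$ is not.

Case 1: both joints are concurrent. There are two equations on $\P(W)\times\P^1\times\P^1$, so $\P(W)$ is a line, with parameter $t$. The subfields $\C(t,z_2)$ and $\C(t,z_5)$ have genus at most 1 and index at most 2. Theorem~\ref{thm:cl}(b) gives $g(K)\le5$.

Case 2: exactly one is concurrent, say joint 2. The Study form vanishes on $W$, which leaves \eqref{eq:conc} and one quadric on $\P(W)\times\P^1$. So $[x]$ moves on a line or on a conic. Parametrizing it turns \eqref{eq:conc} into an equation of bidegree at most $(4,2)$ for $K$. Then $g(K)\le3$, so this case does not occur.

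Case 3: both are Bennett joints. The Study form is shared, which leaves three quadrics in $\P(W)$. So $\dim W\le5$, and Theorem~\ref{thm:cl}(c) gives $\dim W=5$ and $g(K)\le5$.
\end{proof}

Up to a shift of indices, Lemmas~\ref{lem:ord} and \ref{lem:opp} cover all linkages. This proves the first main result.

\begin{thm}\label{thm:bound}
Every configuration curve $K$ of a closed 6R linkage satisfies $g(K)\le5$.
\end{thm}

\section{Quad Polynomials as Characteristic Polynomials}\label{sec:quad}

In this section we assume that all joints are ordinary and that no adjacent axes are parallel. We obtain equations for the parameters by letting $z_1$ and $z_4$ tend to zero.

With $\sigma:=s_2+\ci b_1$ and $\tau:=s_3+\ci b_3$, the \emph{quad polynomial} is
\[ Q_1(\xi):=(\xi+f_3-f_1-\ci s_1)^2+\rho_1,\qquad \rho_1:=d_2^2+\sigma^2+\tau^2+2c_2\sigma\tau . \]
Shifting the indices defines $Q_k$ and $\rho_k$. Up to scaling, this is the polynomial computed with Maple in \cite{LS}.

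\begin{lem}\label{lem:roots}
The points $(z_2,z_3)\in\P^1\times\P^1$ with $(M_1)_{11}=0$ lie in $(\C^*)^2$. The function $\xi:=2\lambda(\zeta_1(M_1)_{12})$ maps them bijectively to the roots of $Q_1$.
\end{lem}

\begin{proof}
If $z_2\in\{0,\infty\}$, then $(M_1)_{11}$ is a unit times an entry of $N_3$. This entry is not thin, so it has no zero on $\P^1$. The same applies to $z_3$.

The first row of $M_1$ is $(0,B)$, necessarily with a unit $B$, if and only if $vG_2=w$, where $v:=(C_1,S_1)Z_2$ and $w:=B\,(S_3,C_3)Z_3^{-1}$. By \eqref{eq:sl},
\[ v=v_0\Bigl(1+\frac\eps2(f_1+\sigma\qk)\Bigr),\qquad w=w_0\Bigl(1+\frac\eps2(2\lambda(B)+f_3-\tau\qk)\Bigr), \]
with complex row vectors $v_0,w_0$ whose ratios of entries encode $z_2,z_3$. We also have $G_2=(1+\frac\eps2d_2\qi)\gamma$ with $\gamma:=\cos\frac{\phi_2}2+\qi\sin\frac{\phi_2}2$. Comparing coefficients, $vG_2=w$ is equivalent to $w_0=v_0\gamma$ and
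\[ v_0T=(\xi+f_3-f_1-\ci s_1)\,v_0,\qquad T:=\sigma\qk+d_2\qi+\tau\,\gamma\qk\gamma^{-1}. \]
The matrix $T$ has trace 0 and determinant $\rho_1$, so its characteristic equation is $Q_1(\xi)=0$. The off-diagonal entries of $T$ and of $\gamma^{-1}T\gamma$ are $(\pm b_2-\ci\tau)\sin\phi_2$ and $(\pm b_2+\ci\sigma)\sin\phi_2$. They are nonzero because joints 3 and 2 are ordinary. So each root has a unique eigenvector $v_0$ up to scale, and neither $v_0$ nor $v_0\gamma$ has a zero entry. Hence each root comes from exactly one point.
\end{proof}

\begin{lem}\label{lem:equal}
If $g(K)\ge4$, then $Q_1=Q_4$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:newton}, $\Delta(0,z_4)\equiv z_4^2$. For small $z_1$, we may therefore define $E(z_1):=A(z_1,1)^{-1}A(z_1,0)$, and then
\[ A(z_1,1)^{-1}A(z_1,z_4)=(1-z_4)E(z_1)+z_4 . \]
So $\ker A(z_1,z_4)$ is the eigenspace of $E(z_1)$ for the value $z_4/(z_4-1)$, and $E(0)$ has eigenvalues $0,0,1,1$. The space $U_0:=\{x\in U\mid x_{11}=0\}$ has dimension at least 2 and lies in $\ker A(0,0)=\ker E(0)$, so it equals this kernel. Consequently the invariant subspace of $E(z_1)$ for the two small eigenvalues tends to $U_0$ as $z_1\to0$.

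Since $\Delta\equiv F^m$, exactly two points of $K$ with small $z_4$ lie over a general small $z_1$. Their matrices $M_1$ are independent eigenvectors, because they belong either to different eigenvalues or to different points of \eqref{eq:fib}. So they are the two points in which $X$ meets a line that tends to $\P(U_0)$. By Lemma~\ref{lem:roots}, $X\cap\P(U_0)$ is finite. Hence each of its points is a limit of $[M_1]$ along a sequence in $K$ with $(z_1,z_4)\to(0,0)$.

Along a subsequence, $[M_4]$ converges too. Its limit has vanishing $(1,1)$ entry, by the equality $\ker A(0,0)=U_0$ with indices shifted by 3. On $K$ we have $Z_1M_1\equiv(Z_4M_4)^*$, and so $\zeta_1(M_1)_{12}\equiv\zeta_4(M_4)_{12}$. By Lemma~\ref{lem:roots}, every root of $Q_1$ is thus a root of $Q_4$. The converse holds by symmetry, and monic quadratics with the same set of roots are equal.
\end{proof}

For the opposite direction, consider the equations
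\begin{equation}\label{eq:half}
 Z_kM_k\equiv(Z_{k+3}M_{k+3})^*
\end{equation}
on $(\P^1)^6$. Let $Y$ be the solution set for $k=1$. Its part in $(\C^*)^6$ is the configuration set.

\begin{lem}\label{lem:move}
Only finitely many points of $Y$ lie outside $(\C^*)^6$. If $Q_k=Q_{k+3}$ and $\rho_k\ne0$ for all $k$ and all orientations of the axes, then $Y$ is infinite.
\end{lem}

\begin{proof}
If $z_k,z_{k+3}\in\C^*$, then the equations \eqref{eq:half} for $k$ and for $k+1$ are equivalent. So a point of $Y$ outside $(\C^*)^6$ satisfies \eqref{eq:half} for some $k$ with $z_k\in\{0,\infty\}$. The left side then has a zero row. By the proof of Lemma~\ref{lem:newton}, $M_{k+3}^*$ has none, so $z_{k+3}\in\{0,\infty\}$ too. After reversing axes, $z_k=z_{k+3}=0$. Now \eqref{eq:half} says that $M_k$ and $M_{k+3}$ have vanishing $(1,1)$ entries and the same value of $\xi$. By Lemma~\ref{lem:roots}, its solutions correspond to the common roots of $Q_k$ and $Q_{k+3}$. Their other four coordinates lie in $\C^*$, so they all belong to $Y$.

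This proves finiteness. Under the extra hypothesis, we get $3\cdot4\cdot2=24$ points: there are three pairs of joints, four choices in $\{0,\infty\}^2$, and two roots. As $N_2$ and $N_5$ have no thin entries, the two sides of \eqref{eq:half} for $k=1$ are Segre embeddings of $(\P^1)^3$, and $Y$ is the intersection of their images. The Segre threefolds of two 3R chains have intersection number 16 in the Study quadric \cite[Section~11.5.1]{Selig}; this is the classical count of inverse kinematics solutions. Hence $Y$ cannot be finite.
\end{proof}

\section{Linkages with Genus Four or Five}\label{sec:max}

In this section we prove the classification. As in \cite{HLSS}, we assume that no adjacent axes are parallel. Let $\Sigma:=b_1^2+b_3^2+b_5^2-b_2^2-b_4^2-b_6^2$. Two of the four families share the conditions
\begin{equation}\label{eq:common}
 s_k=0,\qquad b_k^2\ne b_{k+1}^2,\qquad b_kc_{k+1}b_{k+2}=b_{k+3}c_{k+4}b_{k+5}\qquad\text{for all }k.
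\end{equation}

\begin{thm}\label{thm:class}
A linkage with a configuration curve of genus at least 4 belongs, up to a shift of indices and the orientation of the axes, to one of the following families.
\begin{description}
\item[Hooke:] $b_1=b_2=b_4=b_5=s_2=s_5=0$ and\\ $d_3^2+s_3^2+s_4^2+2c_3s_3s_4=d_6^2+s_6^2+s_1^2+2c_6s_6s_1$.
\item[Dietmaier:] $b_1=b_2\ne0$, $b_4=b_5\ne0$, $b_3=b_6$, $c_3=c_6$, $f_1+f_2=f_4+f_5$,\\ $s_1=s_3$, $s_4=s_6$, $s_2=s_5=0$.
\item[Family 1:] \eqref{eq:common}, $f_1=f_4$, $f_2=f_5$, $f_3=f_6$, $b_1b_3b_5=b_2b_4b_6$, $\Sigma=0$.
\item[Family 2:] \eqref{eq:common}, $f_1=f_3=f_5$, $f_2=f_4=f_6$, $b_1b_3b_5f_2=b_2b_4b_6f_1$, $\Sigma=f_1^2-f_2^2$.
\end{description}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:ord} and \ref{lem:opp}, there are three cases.

Case 1: joints 2 and 5 are concurrent. Hooke's equation expresses the squared distance of the two centers, once in the link carrying $h_3,h_4$ and once in the link carrying $h_6,h_1$.

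Case 2: they are Bennett joints and $\dim W=5$. We orient $h_1,h_4$ so that $b_1=b_2$ and $b_4=b_5$. By Lemma~\ref{lem:thin}, the orthogonal complement of $L$ for the Study form consists of the matrices $n=\left(\begin{smallmatrix}0&p\\q&0\end{smallmatrix}\right)$ in which $p,q$ are zero or have the respective slopes $-\frac12(f_1+f_2)\pm\frac\ci2(s_1-s_3)$. For $L'$ we get matrices $n'$ with entries $p',q'$ and slopes $-\frac12(f_4+f_5)\pm\frac\ci2(s_4-s_6)$. Now $\dim W=5$ means that $G_3n'=nG_6^{-1}$ has a one-dimensional space of solutions. Entry by entry, this equation is
\[ S_3q'=S_6p,\qquad C_3p'=C_6p,\qquad C_3q'=C_6q,\qquad S_3p'=S_6q . \]
In a nonzero solution all four unknowns are units, so $(S_3/C_3)^2=(S_6/C_6)^2$. Since $0<\phi_k<\pi$, this gives $G_3=G_6$, and then $p=q=p'=q'$. Thus $\dim W=5$ if and only if $G_3=G_6$ and the four slopes agree. These are Dietmaier's conditions.

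Case 3: all joints are ordinary. By Lemma~\ref{lem:equal}, $Q_k=Q_{k+3}$ for all $k$ and all orientations. The linear terms of $Q_1=Q_4$ give $f_3-f_1=f_6-f_4$ and $s_1=s_4$. Reversing $h_4$ gives $s_1=-s_4$, and by shifting we see that all offsets vanish. Then
\[ \rho_1=b_2^2-f_2^2-b_1^2-b_3^2-2b_1c_2b_3, \]
and reversing $h_4$ changes only the sign of the last term, in both $\rho_1$ and $\rho_4$. Altogether, the equalities of the quad polynomials are equivalent to \eqref{eq:common} and
\[ f_1-f_4=f_3-f_6=f_5-f_2=:\delta,\qquad \Sigma=f_1^2-f_4^2=f_3^2-f_6^2=f_5^2-f_2^2 . \]
Also, \eqref{eq:common} implies $b_1b_3b_5f_k=b_2b_4b_6f_{k+3}$ for even $k$. If $\delta\ne0$, then dividing by $\delta$ gives $f_1+f_4=f_3+f_6=f_5+f_2$, and we are in Family~2. If $\delta=0$, then we are in Family~1 if some $f_k$ is nonzero, and in Family~2 otherwise.
\end{proof}

\begin{rem}
Families 1 and 2 are the two families discovered in \cite{HLSS}. Hooke's equation is written here in the form given in \cite{LS}.
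\end{rem}

For the converse, we need linkages whose genus can be seen directly.

\begin{example}\label{ex}
Let all $s_k=0$, $(d_1,d_2,d_3,d_4,d_6)=(1,\sqrt2,0,\sqrt3,0)$, $c_2=c_3=c_4=c_6=0$, and either
\[ \text{(a)}\quad d_5=2,\ c_1=c_5=0,\qquad\text{or}\qquad\text{(b)}\quad d_5=\sqrt2,\ c_1=1/\sqrt2,\ c_5=1/\sqrt3 . \]
Linkage (a) lies in Families 1 and 2, and $(\rho_1,\rho_2,\rho_3)=(1,-5,-1)$ for all orientations. Linkage (b) lies in Dietmaier's family, with $f_1+f_2=1$.

The common normals form a hexagon with vertices $P_k\in h_k$, where $P_3=P_4$ and $P_6=P_1$. We take $P_3$ as the origin and $h_3,h_4$ as the first two coordinate axes. Let $u=(u_1,u_2,u_3):=P_1$ and $t:=u_1^2+u_2^2+u_3^2$. The plane through $P_2$ perpendicular to $h_2$ contains $u$ and $h_3$, and the vector $P_2$ is perpendicular to $h_3$. So the law of cosines in the triangle $P_1P_2P_3$ gives $t-u_1^2=(t+1)^2/8$. In the same way, $t-u_2^2=(t+3-d_5^2)^2/12$. Therefore $u$ lies on the curve $\Gamma$ given by
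\[ 8u_1^2=-(t^2-6t+1),\qquad 12u_2^2=-(t^2-\alpha t+1),\qquad 24u_3^2=5t^2-\beta t+5, \]
where $(\alpha,\beta)$ is $(14,22)$ in (a) and $(10,14)$ in (b). The right sides have six distinct roots. So $\Gamma$ is an irreducible cover of the $t$-line of degree 8, and the Hurwitz formula $2g-2=-16+6\cdot4$ shows that it has genus 5.

The map from the configuration set to $\Gamma$ has finite fibers. Indeed, $t$ determines $\cos\theta_2$ and $\cos\theta_5$. No two of the $u_j$ vanish together, so $u$ lies on neither $h_3$ nor $h_4$. Hence $u,z_2,z_5$ determine $z_3,z_4$, and then also $z_6,z_1$. So the configuration set has dimension at most 1, and every curve in it has genus at least 5, hence exactly 5.

Linkage (a) moves by Lemma~\ref{lem:move}. In (b), $\Gamma$ has real points whenever $14/5<t+1/t<6$. For each of them both triangles can be assembled, and the loop closes if the resulting axes $h_6,h_1$ are perpendicular. We regard $u$ and the directions $e_k$ of the axes as pure quaternions. In the frame at $P_1$, we have $N_2=(1-\frac\eps2u)n$ with a complex matrix $n$, and $e_1=\qk$, $e_3=n\qk n^{-1}$. The off-diagonal entries of $N_2$ have slope $\frac12$, so $(1+u)n$ is diagonal and commutes with $\qk$. This says $(1+u)e_3=e_1(1+u)$. Likewise $N_5$ gives $(1-u)e_6=e_4(1-u)$, whose conjugate is $(1+u)e_4=e_6(1+u)$. So one rotation takes the perpendicular vectors $e_3,e_4$ to $e_1,e_6$, and (b) moves too.
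\end{example}

We now regard the families as complex varieties in the coordinates $b_k,c_k,s_k$ with $c_k^2\ne1$. These coordinates determine $C_k,S_k$ up to signs, which affect only the signs of the $z_k$.

\begin{thm}\label{thm:conv}
Each of the four families is irreducible, and a generic linkage in it has a configuration curve of genus 5.
\end{thm}

\begin{proof}
We begin with irreducibility. Apart from linear conditions, the families of Hooke and Dietmaier have one equation each. The first is monic in $s_3$ and is a quadratic form of rank 6 over $\C(c_3,c_6)$. The second is $b_1(c_1+c_2)=b_4(c_4+c_5)$. Both are irreducible.

In Families 1 and 2, no two consecutive $b_k$ vanish. In Family~1, the two linear equations for each pair $(c_k,c_{k+3})$ therefore have rank exactly 1. So the family is open in a vector bundle over an open part of the variety $\Sigma=b_1b_3b_5-b_2b_4b_6=0$ in $\C^6$. The locus $b_2b_4=0$ in this variety has dimension 3 and contains no component. Elsewhere we eliminate $b_6$ and get
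\[ b_1^2\,(b_2^2b_4^2-b_3^2b_5^2)=b_2^2b_4^2\,(b_2^2+b_4^2-b_3^2-b_5^2), \]
which is irreducible by Eisenstein's criterion for the last factor.

In Family~2, the equations that are linear in the $c_k$ have the solutions $c_k=\mu\,b_{k-2}b_{k+2}$ with $\mu\in\C$. There are no others: after a shift we have $b_3b_5\ne0$, and then $c_1=0$ forces $c_3=c_4=c_5=0$ and next $c_2=c_6=0$. So the family is open in the hypersurface $\Sigma=\mu^2\bigl((b_1b_3b_5)^2-(b_2b_4b_6)^2\bigr)$, which is irreducible by Eisenstein's criterion for $\Sigma$.

We turn to the genus. In Families 1 and 2, the generic $Y$ is infinite by Lemma~\ref{lem:move}, since the $\rho_k$ are nonzero in Example~\ref{ex}(a). In that example, $Y$ has dimension 1 and all its curves have genus 5. As $Y$ is projective, the generic $Y$ has dimension 1 too, and its curves degenerate to curves of the example. They are configuration curves by Lemma~\ref{lem:move}. Their genus is 5 by Theorems~\ref{thm:cl}(d) and \ref{thm:bound}.

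In Dietmaier's family, $\dim W=5$, and we replace $Y$ by the intersection of the three quadrics in $\P(W)$ from the proof of Lemma~\ref{lem:opp}. It always has positive dimension. In Example~\ref{ex}(b), it has a component of genus 5. This component has degree 8 by Theorem~\ref{thm:cl}(c), so it is the whole intersection by B\'ezout's theorem. Hence the generic intersection is a curve. No coordinate of $x$ or $y$ vanishes identically on it, since none does in the limit, so it gives a configuration curve. As before, its genus is 5.

In a generic Hooke linkage, the link carrying $h_3,h_4$ turns about the line through the two centers, by an angle $\psi$ relative to the link carrying $h_6,h_1$. The scalar products $e_1\cdot e_3$ and $e_4\cdot e_6$ are nonconstant affine functions of $(\cos\psi,\sin\psi)$ that do not involve $\phi_1,\phi_2,\phi_4,\phi_5$. For given $\psi$, each concurrent triple can be closed in two ways. These coincide when $e_1\cdot e_3=\cos(\phi_1\pm\phi_2)$ or $e_4\cdot e_6=\cos(\phi_4\pm\phi_5)$, respectively. So the configuration curve is the fiber product of two double covers of the $e^{\ci\psi}$-line, with $4+4$ distinct branch points. By the Hurwitz formula, its genus is 5.
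\end{proof}

\end{document}
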